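\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarka}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of an endpoint power weight inequality]
{A short proof of the endpoint power weight inequality for spherical
maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraccaroli, Lee, Lei, Roos and Seeger showed that the spherical maximal
operator over a dilation set of local Assouad dimension $\gamma$ is bounded
on $L^p(|x|^{1-d})$ for $p>1+\frac{\gamma}{d-1}$. We give a short proof
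based on a weak type estimate. It needs no square functions, vector-valued
inequalities, $A_p$ theory or bootstrapping.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and write $\sigma_t$ for the rotation invariant probability
measure on the sphere $\{|x|=t\}$ in $\R^d$. With a set of radii
$\cE\subset(0,\infty)$ we associate the operators
\[
A_tf=f*\sigma_t,\qquad M_\cE f(x)=\sup_{t\in\cE}|A_tf(x)|,
\]
initially for continuous $f$. This note concerns their behavior on
$L^p(w_\alpha)$, where $w_\alpha(x)=|x|^\alpha$, at the smallest possible
exponent $\alpha=1-d$.

The full maximal operator $M=M_{(0,\infty)}$ is bounded on unweighted $L^p$
exactly when $p>\frac d{d-1}$, by the theorems of Stein \cite{Stein} and
Bourgain \cite{Bourgain86}. For these $p$, Duoandikoetxea and Vega
\cite{DV} obtained the weighted bounds with $1-d<\alpha<(d-1)p-d$ and
excluded every other $\alpha$ except $1-d$. J.~Lee \cite{JLee} proved the
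bound at $\alpha=1-d$ under the additional assumption $p\ge2$, which is no
restriction in the plane. This assumption was removed by Fraccaroli, Lee,
Lei, Roos and Seeger \cite{FLLRS}. Independently, Basak, Choudhary, Shen
and Spector \cite{BCSS} removed it in a study of the full and lacunary
fractional operators.

\begin{thm}[\cite{JLee,FLLRS,BCSS}]\label{thm:full}
If $d\ge2$ and $p>\frac d{d-1}$, then $M$ maps $L^p(w_{1-d})$ boundedly to
itself.
\end{thm}

Power weights for general dilation sets were studied by Duoandikoetxea and
Seijo \cite{DS}, and Fraccaroli, Roos and Seeger \cite{FRS} determined the
admissible pairs $(p,\alpha)$ up to endpoints. The endpoint theorem is
stated in terms of covering numbers. Denote by $N(E,\delta)$ the least
cardinality of a cover of $E$ by closed intervals of length $\delta$, and
consider, for $E\subset[1,2]$, the condition
\begin{equation}\label{eq:assouad}
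N(E\cap I,\delta)\le K\Big(\frac{|I|}{\delta}\Big)^{\eta}
\quad\text{for all intervals $I\subset[1,2]$ and $0<\delta\le|I|$.}
\end{equation}
Let $\gamma=\gamma(\cE)$ be the infimum of those $\eta\ge0$ for which the
sets
\[
\cE_R=R^{-1}(\cE\cap[R,2R)),\qquad R>0,
\]
satisfy \eqref{eq:assouad} with a common constant $K$. One may always take
$\eta=1$, so Theorem \ref{thm:full} follows from the main result of
\cite{FLLRS}:

\begin{thm}[{\cite[Theorem 1.2]{FLLRS}}]\label{thm:main}
If $d\ge2$, $\cE\subset(0,\infty)$ and $p>1+\frac{\gamma(\cE)}{d-1}$, then
\[
\|M_\cE f\|_{L^p(w_{1-d})}\le C\|f\|_{L^p(w_{1-d})}.
\]
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{thm:main}. We do not
revisit the case study of convex sequences in \cite{FLLRS}.

\subsection*{The method}
For radii in $[1,2]$, the main contribution on the annulus
$|x|\approx2^{-k}$ comes from the part $f_k$ of $f$ with frequencies near
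$2^k$. Adding up the annuli leads to $\sum_k\|f_k\|_p^p$, which is not
controlled by $\|f\|_p^p$ when $p<2$. In \cite{FLLRS} this is overcome by
truncating the operator and interpolating between an $L^p(\ell^p)$ bound
and an $L^p(\ell^\infty)$ bound that involves the unknown operator norm.
Weighted Hardy--Littlewood and Littlewood--Paley inequalities and a
bootstrap argument then close the estimate.

We observe that the difficulty does not arise for a single level set
$\{M_Ef>\lambda\}$. Let $\|f\|_p=1$ and $\delta\approx\lambda^{-p}$. The
ball $|x|<\delta$ has weighted measure $O(\lambda^{-p})$ and can be
discarded. Frequencies below $1/\delta$ contribute at most $\lambda/2$ at
every point and can be discarded too. What remains is a geometric series.
As the range of $p$ is open, the resulting weak type bounds imply strong
type bounds.

\subsection*{Results used}
Besides the Riesz--Thorin and Marcinkiewicz theorems and the decay of
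$\widehat{\sigma_1}$, we use the unweighted maximal theorem of Seeger,
Wainger and Wright \cite{SWW} (for $\eta=1$, of Stein and Bourgain): if
$N(\cE_R,\delta)\le K\delta^{-\eta}$ for all $R>0$ and $0<\delta\le1$, then
\begin{equation}\label{eq:unweighted}
\|M_\cE f\|_p\le C\|f\|_p,\qquad p>1+\tfrac{\eta}{d-1}.
\end{equation}
It enters only for radii $t\le2|x|$, where the weight is harmless. The case
$d=2$, $\gamma=1$, which \cite{FLLRS} quotes from \cite{JLee}, is covered
by the same weak type argument. For this case alone we also use an
unweighted estimate of S.~Lee \cite{SLee}, stated in \S\ref{sec:plane}. No
weighted inequality is assumed.

\section{Upper bounds}

The case $p=\infty$ of Theorem \ref{thm:main} is trivial. Fix
$\eta\in[0,1]$ and $K$ such that all the sets $\cE_R$ satisfy
\eqref{eq:assouad}, with $\eta<1$ if $\gamma<1$. Since $\eta$ can be taken
arbitrarily close to $\gamma$, it is enough to treat
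\[
p_\eta:=1+\tfrac{\eta}{d-1}<p<\infty.
\]
Replacing $\cE$ by a countable dense subset does not change $M_\cE f$ for
continuous $f$, so we assume that $\cE$ is countable. Then $M_\cE f$ is
defined almost everywhere for every locally integrable $f$. The
Riesz--Thorin theorem will be applied to maximal operators after the usual
linearization $t=t(x)$.

Write $w=w_{1-d}$ and $B_r=\{x:|x|<r\}$, so that $w(B_r)=c_dr$. Let $E$ be
any one of the sets $\cE_R$; all implicit constants are independent of this
choice. The main task is the local inequality
\begin{equation}\label{eq:goal}
\int_{B_1}|M_Ef|^p\,w\,dx\lesssim\|f\|_p^p,\qquad p_\eta<p<\infty.
\end{equation}

Choose $\phi\in C_c^\infty(B_1)$ with integral one and vanishing moments of
orders $1,\dots,d-1$. Put $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$ and
$\psi_\delta=\phi_{\delta/2}-\phi_\delta$. Then
$\widehat{\psi_\delta}(\xi)=\widehat{\psi_1}(\delta\xi)$, where
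$\widehat{\psi_1}$ is a Schwartz function which is $O(|\xi|^d)$ at the
origin. Set
\[
A_t^\delta f=\sigma_t*\psi_\delta*f,\qquad
M_E^\delta f=\sup_{t\in E}|A^\delta_tf|.
\]
For $f\in L^p$ the telescoping series
$\phi_\delta*f+\sum_{n\ge0}\psi_{2^{-n}\delta}*f$ converges to $f$ in
$L^p$. Hence, for each $\delta>0$,
\begin{equation}\label{eq:split}
M_Ef\le M_E(\phi_\delta*f)+\sum_{n=0}^\infty M_E^{2^{-n}\delta}f
\quad\text{a.e.}
\end{equation}

A sphere of any radius meets a ball of radius $r$ in a set of surface area
$O(r^{d-1})$. In particular, for $1\le t\le2$ and $0<\delta\le1$,
\begin{equation}\label{eq:kernel}
|\sigma_t*\phi_\delta(x)|+|\sigma_t*\psi_\delta(x)|
\lesssim\delta^{-1}\one_{\{||x|-t|\le\delta\}}.
\end{equation}

We need one estimate on small balls. For $p\le2$ it is a form of an
inequality in \cite{FRS}, which has precursors in \cite{DV,DS} and is also
used in \cite{FLLRS}. We include a proof, which condenses the one given in
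\cite{FRS,FLLRS}.

\begin{lemma}\label{lem:ball}
For $p_\eta<p<\infty$ there is $\eps>0$ such that
\begin{equation}\label{eq:ball}
r^{1-d}\int_{B_r}|M_E^\delta f|^p\,dx
\lesssim\Big(\frac\delta r\Big)^{\eps}\|f\|_p^p,
\qquad 0<\delta\le r\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $J\subset[1,2]$ be an interval of length at most $\delta$. By polar
coordinates centered at $y$, the set
$\{x\in B_r:\dist(|x-y|,J)\le\delta\}$ has measure $O(\delta r^{d-1})$.
Thus \eqref{eq:kernel} and Fubini's theorem give
\[
\|M_J^\delta f\|_{L^1(B_r)}\lesssim r^{d-1}\|f\|_1.
\]
Since $\widehat{\sigma_1}$ and its gradient are $O(|\xi|^{-(d-1)/2})$, the
multipliers of $A_t^\delta$ and $\delta\,\partial_tA_t^\delta$ are bounded
by a constant times
\[
|\xi|^{-\frac{d-1}2}(1+\delta|\xi|)\,|\widehat{\psi_1}(\delta\xi)|
\lesssim\delta^{\frac{d-1}2}.
\]
For any $a\in J$ we have
$M_J^\delta f\le|A_a^\delta f|+\int_J|\partial_tA_t^\delta f|\,dt$, so by
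Plancherel's theorem
\[
\|M_J^\delta f\|_2\lesssim\delta^{\frac{d-1}2}\|f\|_2.
\]
Interpolation yields
\begin{equation}\label{eq:oneJ}
r^{1-d}\int_{B_r}|M_J^\delta f|^p\,dx
\lesssim\Big(\frac\delta r\Big)^{(d-1)(p-1)}\|f\|_p^p,
\qquad1\le p\le2.
\end{equation}
By \eqref{eq:kernel}, the left side depends only on the values of $f$ in
the shell $S_J=\{y:\dist(|y|,J)\le2r\}$. We may therefore replace $f$ by
$f\one_{S_J}$ on the right.

Now partition $[1,2]$ into consecutive intervals $J$ of length $\delta$,
the last possibly shorter, and keep those which meet $E$. For fixed $y$,
all $J$ with $y\in S_J$ lie in one interval $I\subset[1,2]$ of length
$\min\{6r,1\}$. Their number is at most
$3N(E\cap I,\delta)\lesssim(r/\delta)^\eta$. Summing \eqref{eq:oneJ} over
$J$, we see that \eqref{eq:ball} holds with
\begin{equation}\label{eq:eps}
\eps=(d-1)(p-1)-\eta,\qquad1\le p\le2.
\end{equation}
If $p_\eta<2$, this proves the lemma for $p_\eta<p\le2$, and interpolation
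with $\|M_E^\delta f\|_\infty\lesssim\|f\|_\infty$ proves it for $p>2$. The
only other case is $d=2$, $\eta=1$, which is treated in
\S\ref{sec:plane}.
\end{proof}

The next proposition takes the place of the vector-valued estimates and the
bootstrap in \cite{FLLRS}.

\begin{proposition}\label{prop:weak}
For $p_\eta<p<\infty$ and $\lambda>0$,
\[
w\big(\{x\in B_1:M_Ef(x)>\lambda\}\big)\lesssim\lambda^{-p}\|f\|_p^p.
\]
\end{proposition}

\begin{proof}
Let $\|f\|_p=1$. By \eqref{eq:kernel} and H\"older's inequality there is a
constant $C_0$ such that
\[
\|M_E(\phi_\delta*f)\|_\infty\le C_0\delta^{-1/p},\qquad0<\delta\le1.
\]
Take $\delta=(2C_0/\lambda)^p$. Since
$w(B_\delta)=c_d\delta\lesssim\lambda^{-p}$, we may assume $\delta<1$ and
consider only $x\in B_1\setminus B_\delta$. The first term on the right of
\eqref{eq:split} is at most $\lambda/2$. Hence
\[
G:=\sum_{n=0}^\infty M_E^{2^{-n}\delta}f>\frac\lambda2
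\quad\text{a.e. on }\{M_Ef>\lambda\}.
\]
Cover $B_1\setminus B_\delta$ by the annuli $B_r\setminus B_{r/2}$ with
$r=2^{-k}\in(\delta,1]$. On such an annulus $w\approx r^{1-d}$, so the
triangle inequality and Lemma \ref{lem:ball} give
\[
\|G\|_{L^p(B_1\setminus B_\delta,\,w)}
\lesssim\sum_{k:\,\delta<2^{-k}\le1}\ \sum_{n=0}^\infty
\big(2^{k-n}\delta\big)^{\eps/p}\lesssim1.
\]
Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:weak} with an exponent between $p_\eta$ and
$p$. Together with $\|M_Ef\|_\infty\le\|f\|_\infty$ and the Marcinkiewicz
theorem, it gives \eqref{eq:goal}.

The passage to all radii is a version of a reduction in \cite{DS}. We have
$M_\cE f=\max\{M'f,M''f\}$, where the suprema in $M'f(x)$ and $M''f(x)$ are
restricted to $t\le2|x|$ and to $t>2|x|$, respectively.

On $B_R$ we have $M'f\le M_\cE(f\one_{B_{3R}})$. Since
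$w(x)=(d-1)\int_{|x|}^\infty R^{-d}\,dR$, the unweighted bound
\eqref{eq:unweighted} gives
\begin{align*}
\int|M'f|^p\,w\,dx
&=(d-1)\int_0^\infty\int_{B_R}|M'f|^p\,dx\,\frac{dR}{R^d}\\
&\lesssim\int_0^\infty\int_{B_{3R}}|f|^p\,dy\,\frac{dR}{R^d}
\lesssim\int|f|^p\,w\,dy.
\end{align*}

If $t>2|x|$ and $R\le t<2R$, then $x\in B_R$, and the sphere of radius $t$
about $x$ lies in $\{R/2<|y|<3R\}$. Thus $A_tf(x)=A_{t/R}f_R(x/R)$, where
$f_R(y)=f(Ry)\one_{\{1/2<|y|<3\}}$. We sum over dyadic $R$, rescale, and
apply \eqref{eq:goal} with $E=\cE_R$:
\begin{align*}
\int|M''f|^p\,w\,dx
&\le\sum_{R\in2^{\mathbb Z}}R\int_{B_1}|M_{\cE_R}f_R|^p\,w\,dx\\
&\lesssim\sum_{R\in2^{\mathbb Z}}R^{1-d}\int_{R/2<|y|<3R}|f|^p\,dy
\lesssim\int|f|^p\,w\,dy.\qedhere
\end{align*}
\end{proof}

\begin{remarka}
The devices in Proposition \ref{prop:weak} are classical. A frequency
cutoff depending on the level $\lambda$ appears in Bourgain's restricted
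weak type estimate for $M$ \cite{Bourgain85}, and related summation
arguments are used in \cite{SLee,BCSS}. Discarding a set of small weighted
measure, using an $L^\infty$ bound off that set and then applying the
Marcinkiewicz theorem is the pattern of the standard proof of Paley's
inequality; see \cite{Hormander}.
\end{remarka}

\section{Bounds for the remaining planar case}\label{sec:plane}

It remains to prove Lemma \ref{lem:ball} when $d=2$, $\eta=1$ and $p>2$. As
in \cite[\S4]{JLee}, we apply H\"older's inequality to the following
unweighted estimate of S.~Lee, the maximal function form of his local
smoothing bound \cite[Proposition 1.2]{SLee}. If $\frac1s+\frac3q=1$,
$q>\frac{14}3$, $j\ge1$, and $\widehat g$ is supported in
$\{\xi\in\R^2:2^{j-1}\le|\xi|\le2^{j+1}\}$, then
\begin{equation}\label{eq:SLee}
\|M_{[1,2]}\,g\|_{L^q(\R^2)}\lesssim2^{j(1-5/q)}\|g\|_{L^s(\R^2)}.
\end{equation}
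For $j=0$ and $\widehat g$ supported in $\{|\xi|\le2\}$ the same bound
follows from Young's inequality, since then
$M_{[1,2]}g\lesssim(1+|\cdot|)^{-3}*|g|$.

Take $s=\frac83$ and $q=\frac{24}5$, so that $1-\frac5q=-\frac1{24}$. Let
$\sum_{j\ge0}P_j$ be a standard smooth dyadic decomposition of the identity
with the above frequency supports. Since $\psi_\delta$ has integral zero
and is supported in $B_\delta$, we have
$\|P_j\psi_\delta\|_1\lesssim\min\{1,2^j\delta\}$. Applying \eqref{eq:SLee}
to $g=(P_j\psi_\delta)*f$ and summing, we get
\[
\|M_E^\delta f\|_{24/5}
\lesssim\sum_{j\ge0}2^{-j/24}\min\{1,2^j\delta\}\,\|f\|_{8/3}
\lesssim\delta^{1/24}\|f\|_{8/3}.
\]
By H\"older's inequality,
\[
r^{-1}\int_{B_r}|M_E^\delta f|^{8/3}\,dx
\le r^{-1}|B_r|^{4/9}\,\|M_E^\delta f\|_{24/5}^{8/3}
\lesssim\Big(\frac\delta r\Big)^{1/9}\|f\|_{8/3}^{8/3}.
\]
This is \eqref{eq:ball} for $p=\frac83$ with $\eps=\frac19$. By
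\eqref{eq:eps}, inequality \eqref{eq:ball} also holds for $p=2$ with
$\eps=0$. Interpolation between these two estimates and the trivial
$L^\infty$ bound gives a positive $\eps$ for every $2<p<\infty$. \qed

\end{document}
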